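\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\ob}{\overline{b}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Bicausal transport between laws of SDEs:\\ a proof by change of measure}
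\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Cont and Lim which describe all bicausal couplings, and all bicausal Monge maps, between the laws of two stochastic differential equations with unique weak solutions. The coefficients may be path-dependent, unbounded and degenerate. Both theorems follow from one elementary fact: a bounded perturbation of the law which preserves the martingale problem must vanish. No martingale representation theorem, result on the H-hypothesis or measurable selection theorem is invoked.
\end{abstract}

\tableofcontents

\section{Causal transport and uniqueness in law}

A coupling of two processes is \emph{causal} if, given the past of the first, the past of the second carries no further information about the future of the first. It is \emph{bicausal} if this also holds with the roles exchanged. Lassalle \cite{Las} developed the corresponding transport problem on path space. Acciaio, Backhoff-Veraguas and Zalashko \cite{ABZ} related it to the H-hypothesis of Br\'emaud and Yor \cite{BY}, which asks that every martingale of a filtration remain a martingale in a larger one.

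For scalar stochastic differential equations (SDEs) with unique strong solutions, Backhoff-Veraguas, K\"allblad and Robinson \cite[Proposition 2.2]{BKR} showed that the bicausal couplings are those obtained by correlating the driving Brownian motions. Cont and Lim \cite{CL} extended this to any dimension, assuming only weak existence and uniqueness in law. They also showed that a bicausal Monge map acts by an adapted rotation of the noise.

The proofs in \cite{CL} rest on three outside results. \"Ust\"unel's theorem \cite{Ust} represents every square-integrable martingale of a degenerate diffusion as a stochastic integral. The equivalence with the H-hypothesis turns this representation into causality. A measurable polar decomposition, following Azoff \cite{Azo}, produces the rotation. The recent extension of the theorem on couplings by Bayraktar and Lim \cite[Theorem 3.1]{BL} also passes through martingale representation and the H-hypothesis.

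\subsection{Contributions}

We prove both characterisations, under the hypotheses of \cite{CL}, without these three results. Let $\eta$ be the law of the first SDE and $M$ the martingale part of the canonical process. If $f$ is small, centred and orthogonal to the stopped values $M_\tau$, then $(1+f)\eta$ solves the same martingale problem as $\eta$. Uniqueness forces $f=0$ (Lemma \ref{lem:key}). We apply this twice.
\begin{itemize}
\item For couplings, $f$ is the amount by which the disintegration kernel fails to be adapted. A one-line identity, \eqref{eq:identity}, shows that $f$ is orthogonal to every $M_\tau$, and causality follows.
\item For Monge maps, $f$ is a stopped value of the part of the target martingale which is orthogonal to $M$. Once this part is known to vanish, the rotation is an explicit product of at most $d$ reflections.
\end{itemize}

The first application is the main simplification. The earlier proofs obtain causality by representing \emph{all} square-integrable martingales, which are not known in advance to be continuous. That step would remain if \"Ust\"unel's theorem were replaced by the general theorem of Jacod and Yor \cite{JY}. Here it disappears, and we only ever need stochastic calculus for continuous local martingales.

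The tools themselves are classical. Perturbing a measure by a bounded density in order to exploit uniqueness goes back to Dellacherie \cite{Del} and Jacod and Yor \cite{JY}; see also \cite[Section V.4]{RY}. Lemma \ref{lem:key} is the elementary part of that theory, and our second application is their argument, run for a single continuous process. A related reweighting derives the Markov property from uniqueness in \cite[Theorem 4.4.2]{EK}. The easy half of Proposition \ref{prop:causal}, part (ii), is the computation made in \cite[Proposition 2.2]{BKR}. The reflections are those of Householder \cite{Hou}.

\paragraph{Outline}
Section \ref{sec:prelim} fixes the setting and lists the facts we take from stochastic calculus. Section \ref{sec:main} states and proves the two theorems. Section \ref{sec:compl} comments on their hypotheses.

\section{Couplings and martingale problems on path space}
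\label{sec:prelim}

\subsection{Notations}

For a $d\times d$ matrix $A$, we write $A^*$ for the transpose, $|A|$ for the Frobenius norm and $A^\dag$ for the Moore--Penrose pseudoinverse. The map $A\mapsto A^\dag$ is Borel, $A^\dag A$ is an orthogonal projection, $AA^\dag A=A$ and $A^\dag AA^\dag=A^\dag$. The orthogonal group is $\cO^d$. The set $\cC^d$ consists of the matrices $C$, not necessarily symmetric, for which $\left(\begin{smallmatrix}\Id&C\\ C^*&\Id\end{smallmatrix}\right)$ is positive semi-definite.

Let $\cW^d=C([0,1],\bbR^d)$, with canonical process $X$, canonical filtration $(\cF_t)$ and Wiener measure $\bbW^d$. Put $\cH_t=\bigcap_{\epsilon>0}\cF_{(t+\epsilon)\wedge1}$, and let $\cH^\eta_t$ be its augmentation by the null sets of a law $\eta$. Maps on $\cW^d$ which agree $\eta$-a.s.\ are identified.

A stochastic basis $(\Omega,\cG,(\cG_t),\bbP)$ is complete and right-continuous, and stopping times take values in $[0,1]$. Hence, if $Z$ is a continuous adapted process with law $\eta$, then $Z^{-1}(\cH_t^\eta)\subseteq\cG_t$. In particular $\tau(Z)$ is a $(\cG_t)$-stopping time whenever $\tau$ is an $(\cH^\eta_t)$-stopping time.

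For vector-valued processes, $[m,m']$ is the matrix $([m^i,m'^j])_{i,j}$, and $[m]=[m,m]$. Besides optional stopping and L\'evy's characterisation of Brownian motion, we use the following textbook facts. In them, all processes $m,m'$ are continuous, adapted and null at $0$.

\begin{itemize}
\item[(F1)] $m$ is a local martingale if and only if $\bbE m_\tau=0$ for every stopping time $\tau$ such that $m_{\cdot\wedge\tau}$ is bounded (\cite[Proposition II.3.5]{RY}, after localisation).
\item[(F2)] The bracket of two local martingales is the limit in probability of the sums of products of their increments. If $[m]=0$, then $m=0$. If $m,m'$ are bounded martingales, then $\bbE(m_1m_1'^*)=\bbE[m,m']_1$ \cite[Section IV.1]{RY}.
\item[(F3)] (Kunita--Watanabe inequality.) If real local martingales satisfy $[m]=\int\alpha\,ds$ and $[m']=\int\alpha'ds$, then $[m,m']=\int\gamma\,ds$ with $\gamma$ progressively measurable and $\gamma^2\le\alpha\alpha'$ a.e.\ \cite[Section IV.1]{RY}.
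\item[(F4)] Let $m$ be a local martingale with $[m]=\int a\,ds$, and let $H$ be progressively measurable with $\int_0^1\mathrm{Tr}(HaH^*)\,ds<\infty$ a.s. The vector integral $\int H\,dm$ is a continuous local martingale, $[\int H\,dm,m']=\int H\,d[m,m']$ for every local martingale $m'$, and integration is associative \cite[Section III.4a]{JS}.
\end{itemize}

\subsection{Definitions}

Let $\pi$ be a coupling of two laws $\eta,\nu$ on $\cW^d$. Disintegrate it as $\pi(d\omega,d\omega')=\eta(d\omega)\Theta^\omega_\pi(d\omega')$.

\begin{definition}[\cite{Las,CL}]
The coupling $\pi$ is \emph{causal} if $\omega\mapsto\Theta_\pi^\omega(C)$ is $\cH_t^\eta$-measurable whenever $t\in[0,1]$ and $C\in\cH_t$. It is \emph{bicausal}, written $\pi\in\Pi_{bc}(\eta,\nu)$, if its image under the exchange of coordinates is causal as well. A measurable $T:\cW^d\to\cW^d$ is a \emph{bicausal Monge map} from $\eta$ to $\nu$ if $\pi_T:=(X,T)_\#\eta$ lies in $\Pi_{bc}(\eta,\nu)$.
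\end{definition}

Fix $(\cF_t)$-progressively measurable coefficients $b,\ob$ with values in $\bbR^d$ and $\sigma,\osig$ with values in $\bbR^{d\times d}$. The two equations are
\begin{align}
dZ_t&=b(t,Z)\,dt+\sigma(t,Z)\,dB_t, & Z_0&=z,\label{eq:sde1}\\
d\tilde Z_t&=\ob(t,\tilde Z)\,dt+\osig(t,\tilde Z)\,d\tilde B_t, & \tilde Z_0&=\tilde z.\label{eq:sde2}
\end{align}

\begin{assumption}\label{ass}
Both equations have weak solutions. Every weak solution $Z$ of \eqref{eq:sde1} has the same law $\eta$, and every weak solution $\tilde Z$ of \eqref{eq:sde2} has the same law $\nu$.
\end{assumption}

This is our only hypothesis, and it concerns only the initial points $z$ and $\tilde z$. Define
\[
M_t(\omega)=\omega_t-z-\int_0^tb(s,\omega)\,ds,\qquad
N_t(\omega)=\omega_t-\tilde z-\int_0^t\ob(s,\omega)\,ds,
\]
with the value $0$ on paths along which the drift is not integrable on $[0,1]$. Let $\cS$ be the set of $(\cH_t^\eta)$-stopping times $\tau$ for which $M_{\cdot\wedge\tau}$ is $\eta$-a.s.\ bounded.

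\subsection{Relation with the martingale problem}

A continuous adapted process $Z$ on a stochastic basis \emph{solves the martingale problem} for \eqref{eq:sde1} if $Z_0=z$, if $\int_0^1(|b(s,Z)|+|\sigma(s,Z)|^2)\,ds<\infty$ a.s., and if
\[
M(Z)\text{ is a local martingale with }[M(Z)]=\int_0^\cdot\sigma\sigma^*(s,Z)\,ds.
\]
For \eqref{eq:sde2} one uses $N$ in place of $M$. Every weak solution solves the martingale problem. By (F2), once $Z$ is known to have law $\eta$, the local martingale property is the only condition left to check.

In particular $X$ solves the martingale problem on the \emph{canonical basis} $(\cW^d,\cH_1^\eta,(\cH_t^\eta),\eta)$. Indeed, for a weak solution $Z$ and $\tau\in\cS$ we have $\bbE^\eta M_\tau=\bbE^\bbP M_{\tau(Z)}(Z)=0$, and (F1) applies.

The passage back to the SDE is classical \cite[Theorem II.7.1$'$]{IW}. We recall the proof because we need its formulas.

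\begin{lemma}\label{lem:doob}
Let $Z$ solve the martingale problem for \eqref{eq:sde1}. Put $\sigma_s=\sigma(s,Z)$, $P_s=\sigma_s^\dag\sigma_s$ and $L=\int\sigma^\dag\,dM(Z)$. Then
\begin{equation}\label{eq:L}
[L]=\int P\,ds,\qquad L=\int P\,dL,\qquad M(Z)=\int\sigma\,dL.
\end{equation}
On the product of the basis with a Wiener space, with new coordinate $W$, the process $B=L+\int(\Id-P)\,dW$ is a Brownian motion and $(Z,B)$ solves \eqref{eq:sde1}. In particular $Z$ has law $\eta$.
\end{lemma}

\begin{proof}
Since $\sigma^\dag\sigma\sigma^*(\sigma^\dag)^*=P$ is bounded, $L$ exists and has the stated bracket. The second identity follows from $P\sigma^\dag=\sigma^\dag$. The third holds because $\int(\Id-\sigma\sigma^\dag)\,dM(Z)$ has zero bracket. On the product, with the augmented product filtration, $L$ remains a local martingale and $[L,W]=0$ by independence. So $[B]_t=t\,\Id$, and $B$ is a Brownian motion. Finally $\int\sigma\,dB=M(Z)$, since $\sigma(\Id-P)=0$.
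\end{proof}

\section{Bicausal transport between weak solutions}
\label{sec:main}

We state the two theorems of \cite[Section 3]{CL} and then prove them in Section \ref{sec:proofs}. Assumption \ref{ass} is in force.

\subsection{Bicausal couplings}

\begin{theorem}[Cont--Lim]\label{thm:couplings}
A probability measure $\pi$ on $\cW^d\times\cW^d$ belongs to $\Pi_{bc}(\eta,\nu)$ if and only if it is the law of $(Z,\tilde Z)$, where $(Z,B)$ and $(\tilde Z,\tilde B)$ solve \eqref{eq:sde1} and \eqref{eq:sde2} on one stochastic basis, and $B,\tilde B$ are both Brownian motions for its filtration.

In that case the law of $(B,\tilde B)$ belongs to $\Pi_{bc}(\bbW^d,\bbW^d)$, and $[B,\tilde B]=\int\rho\,ds$ for a progressively measurable $\cC^d$-valued process $\rho$.
\end{theorem}

\subsection{Bicausal Monge transports}

\begin{theorem}[Cont--Lim]\label{thm:monge}
A map $T:\cW^d\to\cW^d$ is a bicausal Monge map from $\eta$ to $\nu$ if and only if, on the canonical basis, $T_t(\omega):=T(\omega)(t)$ is a semimartingale and there is a progressively measurable $\cO^d$-valued process $Q$ such that
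\begin{gather}
T_t=\tilde z+\int_0^t\ob(s,T)\,ds+\int_0^t\osig(s,T)\,Q_s\,\sigma^\dag(s,X)\,dM_s,\qquad t\in[0,1],\quad\eta\text{-a.s.},\label{eq:T}\\
\osig(t,T)\,Q_t=\osig(t,T)\,Q_t\,\sigma^\dag(t,X)\,\sigma(t,X)\qquad d\eta\otimes dt\text{-a.e.}\label{eq:Q}
\end{gather}
\end{theorem}

As usual, \eqref{eq:T} includes the requirement that its integrals exist. When both laws are $\bbW^d$, condition \eqref{eq:Q} is void and the bicausal Monge maps are exactly the integrals $\int Q\,dX$.

\subsection{Proof of Theorems \ref{thm:couplings} and \ref{thm:monge}}
\label{sec:proofs}

\subsubsection{Change of measure and causality}

\begin{lemma}\label{lem:key}
Let $f$ be a bounded random variable on the canonical basis. If $\bbE^\eta f=0$ and $\bbE^\eta(fM_\tau)=0$ for all $\tau\in\cS$, then $f=0$ a.s.
\end{lemma}

\begin{proof}
We may assume $|f|\le1/2$. Then $\eta'=(1+f)\eta$ is a probability measure equivalent to $\eta$, and $\bbE^{\eta'}M_\tau=0$ for all $\tau\in\cS$. By (F1), $M$ is a local martingale under $\eta'$. By (F2), its bracket is unchanged. So $X$ solves the martingale problem under $\eta'$, and Lemma \ref{lem:doob} gives $\eta'=\eta$.
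\end{proof}

\begin{prop}\label{prop:causal}
Let $Z,\tilde Z$ be continuous adapted processes on a stochastic basis $(\Omega,\cG,(\cG_t),\bbP)$, with joint law $\pi$.
\begin{enumerate}
\item[(i)] If $Z$ solves the martingale problem for \eqref{eq:sde1}, then $Z$ has law $\eta$ and $\pi$ is causal.
\item[(ii)] The converse holds if $(\cG_t)$ is the usual augmentation of $\cG_t^0:=\sigma(Z_s,\tilde Z_s:s\le t)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both parts $Z$ has law $\eta$, by Lemma \ref{lem:doob} or by hypothesis. Fix $t\in[0,1]$ and $C\in\cH_t$, and put $g(\omega)=\Theta_\pi^\omega(C)$. For $\tau\in\cS$ let $\Delta_t=M_\tau-M_{\tau\wedge t}$. Optional stopping gives $\Delta_t=M_\tau-\bbE^\eta(M_\tau\mid\cH_t^\eta)$.

(i) Let $f=g-\bbE^\eta(g\mid\cH_t^\eta)$. Conditional expectation is self-adjoint, and $g(Z)=\bbP(\tilde Z\in C\mid Z)$. Therefore
\begin{equation}\label{eq:identity}
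\bbE^\eta(fM_\tau)=\bbE^\eta(g\,\Delta_t)=\bbE^\bbP\big(\one_C(\tilde Z)\,\Delta_t(Z)\big)=0.
\end{equation}
The last equality holds because $\{\tilde Z\in C\}\in\cG_t$, while $\Delta_t(Z)$ is the increment over $[t,1]$ of the bounded $(\cG_t)$-martingale $M_{\cdot\wedge\tau(Z)}(Z)$. Lemma \ref{lem:key} gives $f=0$. Thus $g$ is $\cH_t^\eta$-measurable, which is causality.

(ii) Now $g$ is $\cH_t^\eta$-measurable. For $A\in\cH_t$ we get
\[
\bbE^\bbP\big(\one_A(Z)\one_C(\tilde Z)\,\Delta_t(Z)\big)=\bbE^\eta(\one_A\,g\,\Delta_t)=0.
\]
Hence $\bbE^\bbP(\Delta_t(Z)\mid\cG^0_t)=0$ for every $t$. For $s<t$ we have $\cG_s\subseteq\cG_t^0$ up to null sets, so $\bbE^\bbP(\Delta_t(Z)\mid\cG_s)=0$. Letting $t\downarrow s$ shows that $M_{\cdot\wedge\tau(Z)}(Z)$ is a $(\cG_t)$-martingale. Taking $\tau=\inf\{t:|M_t|\ge n\}\wedge1$ shows that $M(Z)$ is a local martingale.
\end{proof}

Lemma \ref{lem:doob} and Proposition \ref{prop:causal} apply equally to \eqref{eq:sde2}, with the roles of $Z$ and $\tilde Z$ exchanged.

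\subsubsection{Proofs of the characterisations}

\begin{proof}[Proof of Theorem \ref{thm:couplings}]
If $Z$ and $\tilde Z$ solve the two equations on one basis, then Proposition \ref{prop:causal}(i), applied in each direction, gives $\pi\in\Pi_{bc}(\eta,\nu)$.

Conversely, let $\pi\in\Pi_{bc}(\eta,\nu)$. Let $Z,\tilde Z$ be the coordinates on $(\cW^d\times\cW^d,\pi)$, with the usual augmentation of their natural filtration. By Proposition \ref{prop:causal}(ii) they solve the two martingale problems. Lemma \ref{lem:doob}, applied to each with the same $W$, supplies $B$ and $\tilde B$ on a common basis.

The law of $(B,\tilde B)$ is bicausal by the first paragraph, applied to the equations $dZ=dB$ and $d\tilde Z=d\tilde B$ started at $0$. The density $\rho$ exists by (F3). The bracket of the $\bbR^{2d}$-valued martingale $(B,\tilde B)$ has positive semi-definite increments, so $\rho\in\cC^d$ a.e. Set $\rho=0$ where this fails.
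\end{proof}

For Monge maps we need one fact from linear algebra.

\begin{lemma}\label{lem:reflect}
There is a Borel map $q:\bbR^{d\times d}\times\bbR^{d\times d}\to\cO^d$ such that $SS^*=KK^*$ implies $K=S\,q(S,K)$.
\end{lemma}

\begin{proof}
For a row vector $v\ne0$ let $r(v)=\Id-2v^*v/|v|^2$, and let $r(0)=\Id$. This orthogonal matrix fixes the rows orthogonal to $v$, and $x\,r(x-y)=y$ whenever $|x|=|y|$. With $s_j,k_j$ the rows of $S,K$, define
\[
U_0=\Id,\qquad U_j=U_{j-1}\,r(s_jU_{j-1}-k_j),\qquad q(S,K)=U_d.
\]
This is a Borel map into $\cO^d$. Suppose that $SS^*=KK^*$ and, inductively, that $s_iU_{j-1}=k_i$ for $i<j$. Then $x=s_jU_{j-1}$ satisfies $|x|=|k_j|$, and $x\cdot k_i=s_j\cdot s_i=k_j\cdot k_i$ for $i<j$. So $r(x-k_j)$ sends $x$ to $k_j$ and fixes $k_1,\dots,k_{j-1}$. Hence $s_iU_j=k_i$ for $i\le j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monge}]
We work on the canonical basis. Let $\sigma$, $P$ and $L$ be as in Lemma \ref{lem:doob} with $Z=X$, and write $\osig_s=\osig(s,T)$. Conditions \eqref{eq:T} and \eqref{eq:Q} then read
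\begin{equation}\label{eq:short}
N(T)=\int\osig Q\,dL,\qquad \osig QP=\osig Q.
\end{equation}

\emph{Sufficiency.} By \eqref{eq:short} and \eqref{eq:L}, $N(T)$ is a local martingale with bracket $\int\osig QPQ^*\osig^*ds=\int\osig\,\osig^*ds$. So $X$ and $T$ solve the two martingale problems on one basis. Proposition \ref{prop:causal}(i), applied in each direction, gives $\pi_T\in\Pi_{bc}(\eta,\nu)$.

\emph{Necessity.} Since $\Theta_{\pi_T}^\omega(C)=\one_C(T(\omega))$, causality makes $T$ adapted. The usual augmentation of the natural filtration of $(X,T)$ is therefore $(\cH_t^\eta)$. Causality in the other direction and Proposition \ref{prop:causal}(ii) show that $N(T)$ is a local martingale with bracket $\int\osig\,\osig^*ds$.

By (F3), $[N(T),L]=\int K\,ds$ for a progressively measurable $K$ with $|K^{ij}|\le|\osig|$ a.e. Thus $\int_0^1|K|^2ds<\infty$ a.s. Since $L=\int P\,dL$, we have $K=KP$ a.e. Put
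\[
R=N(T)-\int K\,dL.
\]
Then $[R,L]=\int(K-KP)\,ds=0$, and so $[R,M]=0$ by \eqref{eq:L}.

Fix a coordinate $i$ and let $\theta=\inf\{t:|R_t^i|\ge1\}\wedge1$. The variable $f=R^i_\theta$ is bounded and centred. For $\tau\in\cS$, the bounded martingales $R^i_{\cdot\wedge\theta}$ and $M_{\cdot\wedge\tau}$ have zero bracket, so $\bbE^\eta(fM_\tau)=0$ by (F2). Lemma \ref{lem:key} gives $f=0$. Hence the martingale $R^i_{\cdot\wedge\theta}$ vanishes, which forces $\theta=1$ and $R^i=0$.

We have shown that $N(T)=\int K\,dL$. Comparing brackets gives $\osig\,\osig^*=KPK^*=KK^*$ a.e. The process $Q_s=q(\osig_s,K_s)$ is progressively measurable and $\cO^d$-valued, and $K=\osig Q$ a.e.\ by Lemma \ref{lem:reflect}. The identities $N(T)=\int K\,dL$ and $KP=K$ are now \eqref{eq:short}.
\end{proof}

\section{Complements}
\label{sec:compl}

\begin{remark}[Extremality suffices]
Uniqueness in law was used only to identify marginals and to conclude the proof of Lemma \ref{lem:key}. In that proof $\eta$ is the midpoint of the two solution laws $(1\pm f)\eta$. Both theorems therefore remain true when $\eta$ and $\nu$ are merely extreme points of the sets of solution laws, provided one adds to the characterising conditions that $Z$ has law $\eta$ and that $\tilde Z$, respectively $T$, has law $\nu$.
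\end{remark}

\begin{remark}[The drift must be preserved]
The auxiliary lemma in Section 3.4.2 of the arXiv version of \cite{CL}, which we have not used, asserts that a map with $T_\#\eta=\nu$ is bicausal as soon as it is a semimartingale on the canonical basis. One has to require in addition that $N(T)$ be a local martingale. For $\eta=\nu=\bbW^1$, consider the classical transform \cite{JeY}
\[
T_t=X_t-\int_0^t\frac{X_s}{s}\,ds.
\]
It is a centred Gaussian process with covariance $s\wedge t$, so $T_\#\eta=\nu$. It is a semimartingale because $\bbE^\eta\int_0^1|X_s|s^{-1}ds<\infty$. Its drift is not zero, so it is not bicausal by Theorem \ref{thm:monge}. The additional requirement holds where \cite{CL} applies the lemma to prove Theorem \ref{thm:monge}, so that theorem is unaffected. The same point is made for couplings in \cite[Remark 3.1]{BL}.
\end{remark}

\end{document}
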